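\documentclass[11pt,reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\si}{\sigma}
\newcommand{\tc}{\,|\,}
\newcommand{\TV}{\mathrm{TV}}

\title[Short proofs for the nonlinear Ising dynamics]
{Short proofs of rapid convergence for the nonlinear Ising dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caputo and Sinclair showed that, for the Ising model on $n$ sites at high
temperature, the nonlinear Glauber dynamics and the nonlinear block dynamics
reach equilibrium in $O(n\log n)$ and $O(\log n)$ steps respectively. We give
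short, self-contained proofs of both theorems, for arbitrary initial
distributions and with explicit constants.

Each proof is a one-step contraction. For the Glauber dynamics we average over
the collision partner, after which a single Lipschitz estimate suffices. For
the block dynamics we show that a collision shrinks the mixed second
differences of a test function, using the product rule and the maximum
principle. No random graphs, fragmentation processes or branching processes are
needed.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}\label{sec:intro}

{\it Mass action kinetics\/} describes a population whose members react in
pairs, the two members of a pair being drawn independently from the current
population. The resulting evolution of probability distributions is quadratic,
and Boltzmann's equation and genetic recombination are its classical examples.
A reversible system of this kind is a close relative of a reversible Markov
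chain. However, the usual tools for bounding mixing times do not apply to it
directly, and few convergence rates are known when the equilibrium carries
correlations.

Caputo and Sinclair~\cite{CS} obtained such rates for the Ising model. Let
$V=\{1,\dots,n\}$ and $\Omega=\{\pm1\}^V$. A symmetric real matrix~$J$ of
{\it interactions\/} and a vector~$h$ of {\it external fields\/} define the
{\it Gibbs distribution}
\begin{equation}\label{eq:Gibbs}
 \mu_{J,h}(\si)=\frac1{Z_{J,h}}
 \exp\Bigl\{\tfrac12\langle\si,J\si\rangle+\langle h,\si\rangle\Bigr\},
 \qquad \si\in\Omega .
\end{equation}
We measure the strength of the interactions by
\[
 \delta:=\max_{x\in V}\sum_{y\in V}|J_{xy}| .
\]
To pass from the distribution $p_t$ to $p_{t+1}$, one draws two independent
configurations from~$p_t$, lets them exchange some of their spins, and keeps the
first of the two. The exchange probabilities are in detailed balance
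with~\eqref{eq:Gibbs}. In the {\it nonlinear Glauber dynamics\/} the exchange is
attempted at one uniformly random site, while in the {\it nonlinear block
dynamics\/} any set of sites may be exchanged; see Section~\ref{sec:prelim} for
the definitions. Both dynamics preserve the single-site marginals, and these
select the fields of the limiting distribution.

The purpose of this paper is to give simple proofs of the two main theorems
of~\cite{CS}. The first concerns single-site exchanges.

\begin{theorem}\label{thm:glauber}
Let $p_t$ evolve under the nonlinear Glauber dynamics from an arbitrary
distribution~$p_0$, and let $\mu_{J,h}$ be the Gibbs distribution with the same
marginals as~$p_0$. If $\delta<1/8$, then for all $t\ge0$,
\[
 \|p_t-\mu_{J,h}\|_{\TV}\le n\,e^{-(1-8\delta)t/(2n)} .
\]
Hence, for $\delta$ bounded away from $1/8$, distance $\varepsilon$ is reached
in $O(n\log(n/\varepsilon))$ steps.
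\end{theorem}

Exchanging whole blocks speeds up convergence by a factor of order~$n$.

\begin{theorem}\label{thm:block}
Let $p_t$ evolve under the nonlinear block dynamics, with $p_0$ and $\mu_{J,h}$
as above. If $\delta\le10^{-3}$, then for all $t\ge0$,
\[
 \|p_t-\mu_{J,h}\|_{\TV}\le n^2\bigl(\tfrac12+400\,\delta\bigr)^t .
\]
Hence distance $\varepsilon$ is reached in $O(\log(n/\varepsilon))$ steps.
\end{theorem}

Theorems~1.2 and~1.3 of~\cite{CS} assert the bounds $Cne^{-ct/n}$ and
$Cn^2e^{-ct}$ for $\delta\le\delta_0$, with unspecified absolute constants. Both
follow from the statements above with $\delta_0=10^{-3}$, $C=1$ and $c=1/10$. We
also recover the finer fact from~\cite{CS} that the block rate can be taken
arbitrarily close to $\log2$ when $\delta$ is small. That paper contains in
addition a convergence theorem, without a rate, for arbitrary~$J$, which we
neither use nor reprove.

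\subsection{Techniques}\label{subsec:techniques}
The proofs in~\cite{CS} trace a sample back through its binary tree of
ancestors, in the spirit of information percolation~\cite{LS}. Each collision is
coupled with a random graph, the dependencies are recorded in a fragmentation or
coupon collecting process with noise, and comparisons with branching processes
show that this process dies out. Our proofs look at one collision only.

For the Glauber dynamics, the updated spin takes two values, so its law is
determined by its mean. This mean is the average of the two colliding spins plus
a correction whose Lipschitz constant is $O(\delta)$. When we compare two
evolutions with the same marginals, the partner's contribution to the average
cancels. What remains is a contraction by~$\frac12$ at the updated site, up to
an error $O(\delta)$.

In the block dynamics the partner supplies about half of the spins, and this
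cancellation is not available. Even when $J=0$, making the same exchanges in two
coupled systems leaves their expected Hamming distance unchanged. We therefore
go to second order. Distributions with equal marginals agree on affine
functions, so it is natural to measure a test function by its mixed second
differences. A second difference at $x,y$ is passed to a given parent only if
that parent supplies both spins, which has probability about~$\frac14$. As there
are two parents, we get a contraction by about~$\frac12$.

\subsection{Related work}\label{subsec:related}
For $J=0$ the dynamics are models of genetic recombination. Their convergence
rates were found by Rabani, Rabinovich and Sinclair~\cite{RRS}, by following the
separation of pairs of sites; see~\cite{CSent,CLL} for entropy decay and cutoff.
For weak interactions, Caputo and Morellini~\cite{CM} prove entropy decay for
related spin-exchange dynamics, by way of Kac's particle system and stochastic
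localization.

The closest work is that of Abbaszadeh Minab, Caputo, Chen, Morellini and
Sinclair~\cite{ACCMS} on the hard-core model. They prove a one-step contraction
in the Wasserstein metric of the Hamming distance, and they point out that their
ideas can be used to simplify the proof of \cite[Theorem~1.2]{CS}. The strategy
of our Section~\ref{sec:Glauber}, contracting the Hamming distance between two
evolutions with equal marginals, is thus due to them. Their contraction comes
from a specially constructed coupling of the collisions, which matches the spins
supplied by the two partners, and from weighing the disagreements it resolves
against those it creates. By averaging over the partner first we dispense with
both steps: the standard coupling of two biased coins is enough, and there are
no cases to distinguish. For the block dynamics we know of no earlier proof
other than that of~\cite{CS}.

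The tools of Section~\ref{sec:block} have classical origins. Testing against
functions with bounded second derivatives is the idea behind Zolotarev's ideal
metrics~\cite{Zol} and their use in the contraction method~\cite{NR}. The
estimate of differences by a maximum principle is in the tradition of
Dobrushin's uniqueness theorem~\cite{Dob} (see also \cite[Chapter~I]{Lig}),
which Gross~\cite{Gross} carried to second derivatives. The Poisson equation of
Glauber dynamics was used to compare Gibbs distributions in~\cite{BN,RR}. We do
not rely on any result from these papers.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} defines the dynamics and checks their invariance
properties. Theorem~\ref{thm:block} is proved in Section~\ref{sec:block} and
Theorem~\ref{thm:glauber} in Section~\ref{sec:Glauber}; these two sections can
be read independently. Section~\ref{sec:open} contains some final remarks.

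\section{Preliminaries}\label{sec:prelim}

\subsection{The Ising model}
The diagonal of $J$ has no effect on~\eqref{eq:Gibbs}, so we take it to be zero.
For a distribution $p$ on~$\Omega$ we write $p(f)$ for the expectation of~$f$,
and $m(p)\in[-1,1]^V$ for the vector of mean spins, which determines the
marginals. Every $m\in(-1,1)^V$ equals $m(\mu_{J,h})$ for exactly one~$h$,
namely the minimizer of the strictly convex and coercive function
$h\mapsto\log Z_{J,h}-\langle h,m\rangle$. As in~\cite{CS}, sites with
$m_x=\pm1$ are pinned by letting $h_x\to\pm\infty$, and the same argument then
determines the remaining fields.

\subsection{The nonlinear dynamics}
Given $\si,\si',\eta\in\Omega$, set
\begin{equation}\label{eq:coords}
 s=\frac{\si+\si'}2,\qquad d=\frac{\si-\si'}2,\qquad \omega_x=\eta_xd_x,\qquad
 \tau=s+\omega,\qquad \tau'=s-\omega .
\end{equation}
Thus $(\tau,\tau')$ is obtained from $(\si,\si')$ by exchanging the spins at the
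sites where $\eta_x=-1$. By~\eqref{eq:Gibbs},
\begin{equation}\label{eq:pair}
 \mu_{J,h}(\tau)\,\mu_{J,h}(\tau')=Z_{J,h}^{-2}
 \exp\bigl\{\langle s,Js\rangle+2\langle h,s\rangle
 +\langle\omega,J\omega\rangle\bigr\}.
\end{equation}
Giving $\eta$ a probability proportional to~\eqref{eq:pair} therefore defines
the distribution
\[
 \gamma(\eta\tc\si,\si')\propto e^{\langle\omega,J\omega\rangle},
\]
which does not involve~$h$. It is invariant under $\eta\mapsto-\eta$ and under
the interchange of $\si$ and~$\si'$. Flipping $\eta_x$ subtracts
$4\omega_x(J\omega)_x$ from the exponent. So if $\eta_x$ is resampled from
$\gamma$ given the other coordinates, it changes sign with probability
\begin{equation}\label{eq:theta}
 \tfrac12(1-\theta_x),\qquad\text{where}\quad
 \theta_x:=\tanh\bigl(2\omega_x(J\omega)_x\bigr),\qquad|\theta_x|\le2\delta .
\end{equation}

One step of the dynamics maps $p$ to the law $p\circ p$ of~$\tau$, where
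$\si,\si'$ are independent samples from~$p$ and $\eta$ is chosen as follows.
\begin{itemize}
\item {\it Nonlinear block dynamics:} sample $\eta$ from
$\gamma(\cdot\tc\si,\si')$.
\item {\it Nonlinear Glauber dynamics:} start from $\eta\equiv1$, pick $x\in V$
uniformly, and resample $\eta_x$ from $\gamma(\cdot\tc\si,\si')$ given the other
coordinates.
\end{itemize}
These are the two kernels of \cite[Section~2.2]{CS}. In either case we write
$T_t(p)$ for the result of $t$ steps started from~$p$.

\subsection{Conservation laws}
We need two elementary facts, both noted in~\cite{CS}.

\begin{lemma}\label{lem:cons}
For both dynamics, $m(p\circ p)=m(p)$ for every~$p$, and $\mu\circ\mu=\mu$ for
every Gibbs distribution $\mu=\mu_{J,h}$.
\end{lemma}

\begin{proof}
Interchanging $\si$ and $\si'$ preserves the law of~$\eta$ and interchanges
$\tau$ and~$\tau'$. Hence $\tau$ and $\tau'$ have the same law, and the first
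claim follows from $\tau+\tau'=\si+\si'$. By~\eqref{eq:pair}, a collision keeps
$s$ fixed and resamples either all of~$d$, or one coordinate of~$d$, from its
conditional law under $\mu\otimes\mu$. It therefore preserves $\mu\otimes\mu$.
Infinite fields are covered by the continuity of $p\mapsto p\circ p$.
\end{proof}

\section{The nonlinear block dynamics}\label{sec:block}

We prove the following statement, which gives Theorem~\ref{thm:block} on taking
$q=\mu_{J,h}$ and using Lemma~\ref{lem:cons}. Throughout this section
$\delta\le10^{-3}$.

\begin{theorem}\label{th:block2}
If $m(p)=m(q)$, then the nonlinear block dynamics satisfies
\[
 \|T_t(p)-T_t(q)\|_{\TV}\le n^2\bigl(\tfrac12+400\,\delta\bigr)^t,
 \qquad t\ge0 .
\]
\end{theorem}

\subsection{Second differences}
Let $F$ be a real function of finitely many $\pm1$-valued variables. We write
$\|F\|$ for its supremum norm, $F^i$ for $F$ composed with the flip of
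variable~$i$, and
\[
 \partial_iF:=\tfrac12(F-F^i).
\]
The operators $\partial_i$ commute, and they satisfy $\partial_i^2=\partial_i$
and $\|\partial_iF\|\le\|F\|$. For $f:\Omega\to\bbR$ define the seminorm
\[
 [f]:=\sum_{x<y}\|\partial_x\partial_yf\| .
\]
It vanishes on the affine functions $\si\mapsto a+\langle b,\si\rangle$, and it
controls the distance to them.

\begin{lemma}\label{lem:affine}
Every $f:\Omega\to\bbR$ is the sum of an affine function and a function $f_0$
with
\[
 \|f_0\|\le\sum_x\|\partial_xf_0\|\le2[f].
\]
\end{lemma}

\begin{proof}
Let $A_U=\prod_{y\in U}(I-\partial_y)$ be the operator that averages uniformly
over the spins in $U\subseteq V$. Telescoping gives
$\|F-A_UF\|\le\sum_{y\in U}\|\partial_yF\|$. Let $f_0$ be $f$ with the constant
and linear terms of its multilinear expansion removed. Then $A_Vf_0=0$, which
gives the first inequality. Also $A_{V\setminus\{x\}}\partial_xf_0=0$, so
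$\|\partial_xf_0\|\le\sum_{y\ne x}\|\partial_x\partial_yf\|$. Summing over $x$
gives the second.
\end{proof}

The expected value of $f$ after a collision of $\si$ with $\si'$ is
\[
 K_{\si'}f(\si):=\sum_\eta\gamma(\eta\tc\si,\si')\,f(\tau).
\]
This expression is symmetric in $\si$ and~$\si'$, because interchanging them has
the same effect as replacing $\eta$ by~$-\eta$. Our main estimate is the
following.

\begin{lemma}\label{lem:key}
For every $\si'\in\Omega$ and $f:\Omega\to\bbR$, we have
$[K_{\si'}f]\le\bigl(\frac14+200\,\delta\bigr)[f]$.
\end{lemma}

We first deduce the theorem, and then prove the lemma in
Section~\ref{subsec:key}.

\subsection{Proof of Theorem~\ref{th:block2}}\label{subsec:induction}
Write $p_t=T_t(p)$, $q_t=T_t(q)$ and $\kappa=\frac12+400\,\delta$. We show by
induction that
\begin{equation}\label{eq:induction}
 |(p_t-q_t)(f)|\le4\kappa^t\,[f]\qquad\text{for all } f:\Omega\to\bbR.
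\end{equation}
Since $p$ and $q$ agree on affine functions, the case $t=0$ follows from
Lemma~\ref{lem:affine}. For the inductive step, the symmetry of
$K_{\si'}f(\si)$ lets us factor a difference of squares:
\[
 (p_{t+1}-q_{t+1})(f)
 =\sum_{\si'}\bigl(p_t(\si')+q_t(\si')\bigr)\,(p_t-q_t)(K_{\si'}f).
\]
The weights $p_t(\si')+q_t(\si')$ sum to~$2$, and
$[K_{\si'}f]\le\frac\kappa2[f]$ by Lemma~\ref{lem:key}. This
proves~\eqref{eq:induction}. If $f$ is the indicator of an event, then
$\|\partial_x\partial_yf\|\le\frac12$, so $[f]\le n^2/4$ and the theorem
follows. \qed

\subsection{Proof of Lemma~\ref{lem:key}}\label{subsec:key}
Fix $\si'$ and abbreviate $\gamma_\si=\gamma(\cdot\tc\si,\si')$. If $\gamma_\si$
did not depend on~$\si$, we could take the differences under the expectation. We
will show that doing so costs only $O(\delta)[f]$.

We work with functions of the $2n$ variables $\si_x,\eta_x$, and write $D_z$ for
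the difference $\partial_{\eta_z}$. For a set $S$ of variables let
$\partial_S=\prod_{i\in S}\partial_i$, with $\partial_\emptyset=I$, and put
\[
 N_k(F):=\sum_{|S|\le k}\|\partial_SF\|,\qquad
 B(F):=\sum_{z\in V}N_1(D_zF).
\]
Define the operators
\[
 \cL:=\sum_{z\in V}(1-\theta_z)D_z,\qquad
 R_S:=\partial_S\cL-\cL\,\partial_S .
\]
By~\eqref{eq:theta}, for each fixed $\si$ the operator $-\cL$ generates the
ordinary Glauber dynamics for~$\gamma_\si$, an irreducible Markov chain in the
variable~$\eta$ with stationary law~$\gamma_\si$. The commutators $R_S$ are
small because the $\theta_z$ are. Let $\rho:=\tan(18\delta)\le18.5\,\delta$.

\begin{lemma}\label{lem:comm}
For every function $u$ of $(\si,\eta)$, we have
$\sum_{|S|\le2}\|R_Su\|\le\rho\,B(u)$.
\end{lemma}

\begin{proof}
Iterating the product rule $\partial_i(FH)=F\,\partial_iH+(\partial_iF)H^i$
gives
\[
 \partial_S(FH)=\sum_{T\subseteq S}(\partial_TF)\,(\partial_{S\setminus T}H)^T,
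\]
where the superscript flips all variables in~$T$. Take norms and sum over
$|S|\le2$, first with and then without the terms $T=\emptyset$. This yields
\begin{equation}\label{eq:leibniz}
 N_2(FH)\le N_2(F)N_2(H),\qquad
 \sum_{|S|\le2}\|\partial_S(FH)-F\,\partial_SH\|\le N_2(F)N_1(H).
\end{equation}
The function $\omega_x=\eta_x(\si_x-\si'_x)/2$ has
$N_2(\omega_x)=1+1+\frac12+\frac12=3$. By the first inequality,
$N_2(2\omega_z(J\omega)_z)\le18\delta$. The Taylor coefficients of $\tanh$ agree
up to sign with those of $\tan$, which are nonnegative, so the same inequality
gives $N_2(\theta_z)\le\rho$. Finally,
\[
 R_Su=-\sum_z\bigl(\partial_S(\theta_zD_zu)-\theta_z\,\partial_SD_zu\bigr),
\]
and we apply the second inequality with $F=\theta_z$ and $H=D_zu$.
\end{proof}

We now prove Lemma~\ref{lem:key}. Each $\eta_x$ has mean zero
under~$\gamma_\si$, so $K_{\si'}$ maps affine functions to affine functions. By
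Lemma~\ref{lem:affine} we may therefore assume that
$\sum_x\|\partial_xf\|\le2[f]$. Let $G(\si,\eta):=f(\tau)$ and $g:=K_{\si'}f$, so
that $g(\si)=\gamma_\si(G)$.

Flipping $\si_x$ or $\eta_x$ either flips $\tau_x$ or leaves $\tau$ unchanged.
Precisely,
\begin{equation}\label{eq:chain}
 \partial_{\si_x}G=\ind_{\{\eta_x=1\}}\,(\partial_xf)(\tau),\qquad
 D_xG=\ind_{\{\si_x\ne\si'_x\}}\,(\partial_xf)(\tau).
\end{equation}
The indicators involve only the site~$x$, so these rules can be iterated at
distinct sites. In $N_1(D_zG)$, the three terms that involve only the site $z$
are each at most $\|\partial_zf\|$, and every other site $y$ contributes two
terms, each at most $\|\partial_y\partial_zf\|$. Hence
\begin{equation}\label{eq:BG}
 B(G)\le3\sum_z\|\partial_zf\|+2\sum_z\sum_{y\ne z}\|\partial_y\partial_zf\|
 \le10\,[f].
\end{equation}

For each $\si$, irreducibility shows that the range of $\cL$ consists exactly of
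the functions with mean zero under~$\gamma_\si$. So there is a function
$u(\si,\eta)$ solving the Poisson equation $\cL u=G-g$. Applying $\partial_S$
gives
\begin{equation}\label{eq:poisson}
 \cL\,\partial_Su+R_Su=\partial_SG-\partial_Sg .
\end{equation}
We use this identity twice.

First, suppose that $S$ contains a variable~$\eta_z$, and let $v=\partial_Su$.
Then $\partial_Sg=0$. Moreover $v$ is odd in~$\eta_z$, so $D_zv=v$ and
$\max v=\|v\|$. At a point where $v$ is maximal, all the $D_yv$ are nonnegative.
Since $1-\theta_y\ge1-\rho>0$ for all $y$, at that point
$\cL v\ge(1-\rho)\|v\|$. Thus~\eqref{eq:poisson} gives
\[
 (1-\rho)\,\|\partial_Su\|\le\|\partial_SG\|+\|R_Su\| .
\]
Every term of $B(u)$ is of the form $\|\partial_Su\|$ for such a set $S$ with
$|S|\le2$, and each set occurs at most twice. Summing and using
Lemma~\ref{lem:comm}, we get $(1-\rho)B(u)\le B(G)+2\rho B(u)$.
By~\eqref{eq:BG},
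\begin{equation}\label{eq:Bu}
 B(u)\le\frac{10\,[f]}{1-3\rho}.
\end{equation}

Second, let $S=\{\si_x,\si_y\}$ with $x\ne y$. Fix $\si$ and
average~\eqref{eq:poisson} under~$\gamma_\si$. The term $\cL\,\partial_Su$
disappears, so by~\eqref{eq:chain},
\[
 |\partial_x\partial_yg(\si)|
 \le\gamma_\si(\eta_x=\eta_y=1)\,\|\partial_x\partial_yf\|+\|R_Su\| .
\]
We have $\gamma_\si(\eta_x=1)=\frac12$, and by~\eqref{eq:theta} the conditional
probability of $\eta_y=1$ given the other coordinates is at most
$\frac12+\delta$. Sum over $x<y$ and use Lemma~\ref{lem:comm}
and~\eqref{eq:Bu} to obtain
\[
 [g]\le\Bigl(\frac14+\frac\delta2+\frac{10\rho}{1-3\rho}\Bigr)[f]
 \le\Bigl(\frac14+200\,\delta\Bigr)[f],
\]
where the last step uses $\rho\le18.5\,\delta$ and $1-3\rho\ge0.94$. \qed

\section{Nonlinear Glauber dynamics}\label{sec:Glauber}

As before, Theorem~\ref{thm:glauber} is the case $q=\mu_{J,h}$ of a statement
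about two arbitrary evolutions.

\begin{theorem}\label{th:glauber2}
If $\delta<1/8$ and $m(p)=m(q)$, then the nonlinear Glauber dynamics satisfies
\[
 \|T_t(p)-T_t(q)\|_{\TV}\le n\Bigl(1-\frac{1-8\delta}{2n}\Bigr)^t,
 \qquad t\ge0 .
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:coords} and~\eqref{eq:theta}, given $\si,\si'$ and the chosen
site~$x$, the new spin $\tau_x$ has mean $s_x+r_x(d)$, where
\[
 r_x(d):=|d_x|\tanh\bigl(2(Jd)_x\bigr).
\]
For $d,e\in\{-1,0,1\}^V$ we have
$|r_x(d)-r_x(e)|\le2\delta|d_x-e_x|+2\sum_y|J_{xy}||d_y-e_y|$. Summing over $x$
gives, in the $\ell^1$ norm,
\begin{equation}\label{eq:lip}
 |r(d)-r(e)|_1\le4\delta\,|d-e|_1 .
\end{equation}
Now average over the partner~$\si'$. We see that $p\circ p$ is obtained by
drawing $\si$ from~$p$, picking $x$ uniformly, and replacing $\si_x$ by a random
spin with mean $M^p_x(\si)$, where
\[
 M^p(\si):=\frac{\si+m(p)}2+\bbE_{\si'\sim p}\,r\Bigl(\frac{\si-\si'}2\Bigr).
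\]

Let $(X,Y)$ be any coupling of $p$ and~$q$, and put $w=\bbE|X-Y|_1$. Update $X$
and $Y$ at the same site, drawing the two new spins by thresholding a common
uniform variable. Two spins with means $a$ and $b$ coupled in this way have
expected absolute difference $|a-b|$. We thus obtain a coupling of $p\circ p$
and $q\circ q$ with expected distance
\[
 w'=\Bigl(1-\frac1n\Bigr)w+\frac1n\,\bbE\bigl|M^p(X)-M^q(Y)\bigr|_1 .
\]
The terms $m(p)$ and $m(q)$ cancel. So if $(X',Y')$ is an independent copy of
$(X,Y)$, then Jensen's inequality and~\eqref{eq:lip} give
\[
 \bbE\bigl|M^p(X)-M^q(Y)\bigr|_1
 \le\frac w2+\bbE\,\Bigl|r\Bigl(\frac{X-X'}2\Bigr)
 -r\Bigl(\frac{Y-Y'}2\Bigr)\Bigr|_1
 \le\Bigl(\frac12+4\delta\Bigr)w .
\]
Hence $w'\le(1-\frac{1-8\delta}{2n})w$. The marginals remain equal by
Lemma~\ref{lem:cons}, so this step can be iterated. Initially $w\le2n$, and
every coupling satisfies $\bbP(X\ne Y)\le w/2$.
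\end{proof}

\section{Concluding remarks and open questions}\label{sec:open}

\begin{enumerate}
\item For $\delta\le10^{-3}$, the estimates of Section~\ref{sec:block} also give
\cite[Theorem~1.2]{CS}, so one argument without any coupling covers both
dynamics. In the notation of Section~\ref{subsec:key}, let
$\widetilde G=f(\tau)+f(\tau')$. Its expectation after a single-site collision
is $\tilde g(\si)=(P\widetilde G)(\si,\ind)$, where $P=I-\cL/n$ is a Markov
operator. An affine $f$ gives an affine~$\tilde g$, so we may normalize $f$ as
before. Then $B(\widetilde G)\le20[f]$, and
$|\partial_S\widetilde G|\le\ind_{\{\eta_x=\eta_y\}}\|\partial_x\partial_yf\|$
for $S=\{\si_x,\si_y\}$. One step of $P$ from $\eta\equiv1$ makes
$\eta_x\ne\eta_y$ with probability at least $(1-\rho)/n$. Since
$\partial_SP=P\partial_S-R_S/n$, Lemma~\ref{lem:comm} yields
\[
 [\tilde g]\le\Bigl(1-\frac{1-21\rho}n\Bigr)[f]\le e^{-3/(5n)}\,[f].
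\]
Now $\tilde g$ is symmetric in $\si,\si'$, and $(p\circ p)(f)$ is half of its
mean under $p\otimes p$. The induction of Section~\ref{subsec:induction}
therefore bounds the total variation distance by $n^2e^{-3t/(5n)}$. This
distance is at most its own square root, and hence at most $ne^{-3t/(10n)}$.

\item We have not tried to optimize the thresholds $1/8$ and $10^{-3}$. Caputo
and Sinclair ask whether rapid convergence extends to the optimal range, which
in the Curie--Weiss model is $\delta<1$, or holds under a spectral condition
on~$J$. Our estimates take absolute values of the interactions and use
worst-case bounds on the partner's influence, and they do not settle either
question.
\end{enumerate}

\end{document}
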